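\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\Hecke}{\mathcal H}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A short proof of level raising for $\U(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}

\noindent{\bf Résumé} : On donne une preuve courte du théorème
d'augmentation du niveau de Bellaïche et Graftieaux. La congruence est
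construite directement à partir d'une seule forme propre.

\smallskip
\noindent{\bf Abstract}: We give a short proof of the level-raising theorem
of Bellaïche and Graftieaux. The congruence is constructed directly from a
single eigenform.

\tableofcontents

\section{Introduction}

Let $G$ be the totally definite unitary group in three variables of a CM
extension $E/F$. Fix a level $K=\prod_vK_v\subset G(\A_{F,f})$, and let
$\Sigma$ be the finite set of finite places at which it is not hyperspecial.
Fix also a type $J$ and a weight $\rho$, that is, irreducible continuous
complex representations of $\prod_{v\in\Sigma}K_v$ and of
$G(\A_{F,\infty})$. The spherical Hecke algebra $\Hecke^\Sigma$ away from
$\Sigma$ acts on the corresponding space $S_{K,\C}$ of automorphic forms.
Let $L\subset\C$ be a number field over which $J$, $\rho$ and the finitely
many characters of $\Hecke^\Sigma$ occurring in $S_{K,\C}$ are defined.

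Given a place $v_0\notin\Sigma$ inert in $E$, write $q$ for the cardinality
of its residue field, $T_{v_0}$ for the standard Hecke operator, and $B$ for
the level obtained from $K$ by shrinking $K_{v_0}$ to an Iwahori subgroup.
For a finite place $\mu$ of $L$, let $S_B$ be the module of $\mu$-adically
integral forms of level $B$, type $J$ and weight $\rho$. It contains the
module $N_B$ of forms new at $v_0$ and, for each character $\psi$, the
module $O_B(\psi)$ of old forms belonging to $\psi$
(see~\ref{integral} and~\ref{oldnew}).

\begin{maintheorem}\label{main}
There is a finite set $S$ of places of $L$, depending only on $(K,J,\rho)$,
with the following property. Let $\psi$ be a character of $\Hecke^\Sigma$
occurring in $S_{K,\C}$, let $\mu\notin S$ be a finite place of $L$, and let
$v_0\notin\Sigma$ be an inert place whose residue characteristic is not that
of $\mu$. Assume that $\lambda=\psi(T_{v_0})$ differs from $q(q^3+1)$, and put
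\begin{equation}\label{exponent}
n=\val_\mu\bigl(\lambda-q(q^3+1)\bigr),\qquad
c=\max\bigl(\lceil n/2\rceil,\ n-\val_\mu(q+1)\bigr).
\end{equation}
Then there is a congruence modulo $\mu^c$ between $O_B(\psi)$ and $N_B$:
one can find $u\in O_B(\psi)$ and $g\in N_B$ with $u\notin\mu S_B$ and
$u-g\in\mu^cS_B$.
\end{maintheorem}

With the exponent $\lceil n/2\rceil$, this is the main theorem of Bellaïche
and Graftieaux \cite[théorème~1]{BG}. The exponent~\eqref{exponent} also
contains the sharper values they obtain when $\lambda=-(q^3+1)$ and when
$\mu\nmid q^3+1$. In Theorem~\ref{general} we treat every $\mu$, at the cost
of a loss in the exponent that does not depend on $v_0$; such an extension
is suggested without proof in \cite[5.4.2\,(4)]{BG}. These points are taken
up in~\ref{remarks}.

Level raising goes back to Ribet \cite{Ri}. For $\U(3)$, congruences modulo
$\mu$ were found by Clozel \cite{Cl} when $\mu\nmid(q-1)(q^3+1)$, and by
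Bellaïche \cite{Be} when $\mu\nmid q^3+1$. To remove these restrictions,
\cite{BG} follows Taylor \cite{Ta}. The integral forms are given a perfect
hermitian pairing, the old forms are split integrally into eigenspaces, and
the length of a congruence module is estimated from a Gram determinant and a
bound for the failure of Ihara's lemma. Galois representations serve to
separate Hecke characters.

The work closest to ours is that of Sorensen \cite{So}, which Flicker
\cite{Fl} extended to all weights and types. Sorensen uses both maximal
levels $K,K'$ containing $B$, and the traces $e,e'$ from level $B$ to these
levels. He applies Taylor's lemma on congruence modules to the form
$(q+1)f-e'f$, where $f$ is an eigenform, and obtains the exponent
$n-\val_\mu(q+1)$. This says nothing when $\mu^n$ divides $q+1$, a case
covered by \cite{BG}.

Our argument starts from the same two traces. Put $r=q^3+1$ and $s=q+1$, and
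write $e'f=af'$ and $ef'=bf$, with $f$ and $f'$ not divisible by $\mu$. The
map $\partial=(e,e')$ satisfies
\[
\partial(sf-af')=\delta\,(f,0),\qquad \partial(rf'-bf)=\delta\,(0,f'),
\qquad \delta=rs-ab=q(q^3+1)-\lambda .
\]
If $d$ is a greatest common divisor of $r,s,a,b$, then $d^2$ divides
$\delta$; this accounts for the exponent $n/2$. Dividing one of the two
forms above by $d$ gives an old form $u$, non-zero modulo $\mu$, such that
$\partial u=(\delta/d)\,\partial h$ for some integral form $h$. The new form
is then
\[
g=u-(\delta/d)\,h .
\]
Both the non-vanishing of $u$ and the existence of $h$ come from strong
approximation. We need no integral pairing, congruence module, length
estimate, integral eigenspace decomposition or Galois representation.

The use of strong approximation for Ihara's lemma on a definite group is
classical; see \cite{DT}, \cite{Cl}, and \cite{Zh} for a $p$-adic version
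with the levels $K$ and $K'$. The idea of raising the level by showing that
some homology vanishes (here, the cokernel of $\partial$) is found in work
of Thorne \cite{Th}. What we add is the normalization of $f'$, the choice
between the two forms above, and the direct construction of $g$ from them.

\section{Notation}

\subsection{Fields}
Finite places of $F$ are denoted by $v$, and $q_v$ is the cardinality of the
residue field at $v$. Given a finite place $\mu$ of $L$, of residue
characteristic $p$, we write $\OO$ for the ring of integers of $L_\mu$,
$\varpi$ for a uniformizer and $\val=\val_\mu$ for the normalized valuation.
We put $\Sigma_\mu=\Sigma\cup\{v\mid p\}$.

\subsection{The unitary group}\label{group}
Put $G_v=G(F_v)$ and $\GG=G(\A_{F,f})$, and let $G^1=\SU(3)$ be the kernel
of the determinant. As $G$ is compact at infinity, $G(F)$ is discrete in
$\GG$. We use three classical facts.
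\begin{itemize}
\item[(1)] For every compact open subgroup $H$ of $\GG$, the set
$G(F)\backslash\GG/H$ is finite \cite[5.1]{Bo}.
\item[(2)] There is an integer $m\geq1$ divisible by the order of every
finite subgroup of $G(F)$. Indeed $G(F)$ embeds in $\GL_{3[E:\Q]}(\Q)$,
whose finite subgroups have bounded order \cite{Mi}. We fix such an $m$.
\item[(3)] (Strong approximation \cite[Theorem~7.12]{PR}.) If $G^1(F_v)$ is
not compact, for example if $v$ is inert, then $G^1(F)G^1(F_v)$ is dense in
$G^1(\A_{F,f})$.
\end{itemize}

\section{Local preliminaries}

In this section $v\notin\Sigma$ is an inert place, $r=q_v^3+1$ and
$s=q_v+1$. Note that $s$ divides $r$.

\subsection{The tree}\label{tree}
The building of $G_v$ is a tree in which every edge joins a vertex of
valence $r$ to a vertex of valence $s$. Both $G_v$ and $G^1(F_v)$ act
transitively on the edges, and $K_v$ is the stabilizer of a vertex $o$ of
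valence $r$ (see \cite{Ti}). In particular $G_v=G^1(F_v)K_v$.

Let $K'_v$ be the stabilizer of a neighbour $o'$ of $o$. The Iwahori
subgroup $B_v=K_v\cap K'_v$ has index $r$ in $K_v$ and index $s$ in $K'_v$.
Since the tree is connected, $K_v$ and $K'_v$ generate $G_v$
\cite[I.4.1]{Se}.

\subsection{Operators and relations}\label{operators}
Let $D_v$ be the set of $y\in G_v$ such that $yo$ is at distance $2$ from
$o$. It is stable under inversion and consists of $q_vr$ cosets $yK_v$. Let
$\varphi$ be a function on $\GG$ with values in an abelian group. If
$\varphi$ is right $K_v$-invariant, put
\[
T_v\varphi(x)=\sum_{y\in D_v/K_v}\varphi(xy),\qquad
\Delta_v=T_v-q_v(q_v^3+1).
\]
Thus $\Delta_v$ kills the right $G_v$-invariant functions. If $\varphi$ is
right $B_v$-invariant, its two \emph{traces} are
\[
e\varphi(x)=\sum_{k\in K_v/B_v}\varphi(xk),\qquad
e'\varphi(x)=\sum_{k\in K'_v/B_v}\varphi(xk).
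\]
They are invariant under $K_v$ and $K'_v$ respectively, and
\begin{equation}\label{relations}
\begin{aligned}
e=r\quad\text{and}\quad ee'&=T_v+r&&\text{on $K_v$-invariant functions},\\
e'&=s&&\text{on $K'_v$-invariant functions}.
\end{aligned}
\end{equation}
The formula for $ee'$ holds because the walks of length two from $o$ end
$r$ times at $o$ and once at each vertex at distance $2$.

\section{Generalities on congruences}

\subsection{Primitive vectors}
Let $M$ be a free $\OO$-module of finite rank. An element of $M$ is
\emph{primitive} if it does not lie in $\mu M$. A submodule $A$ is
\emph{saturated} if $M/A$ has no torsion.

\subsection{A vector with small traces}
Let $A,A'$ be saturated submodules of $M$, and let $r,s\in\OO$ be non-zero
with $s\mid r$. Let $e\colon M\to A$ and $e'\colon M\to A'$ be linear maps
such that $e=r$ on $A$ and $e'=s$ on $A'$. Put
$\partial=(e,e')\colon M\to A\oplus A'$.

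\begin{lemma}\label{algebra}
Let $f\in A$ be primitive, and suppose that $ee'f=(rs-\delta)f$ with
$\delta\in\OO$. There exist $f'\in A'\cap L_\mu e'f$ and
$\alpha,\beta,d\in\OO$ such that
\begin{itemize}
\item[(i)] $d$ divides $s$, and $d^2$ divides $\delta$;
\item[(ii)] at least one of $\alpha f$ and $\beta f'$ is primitive;
\item[(iii)] $\partial(\alpha f+\beta f')$ equals $(\delta/d)(f,0)$ or
$(\delta/d)(0,f')$.
\end{itemize}
\end{lemma}

\begin{proof}
If $e'f\neq0$, write $e'f=af'$ with $a\in\OO$ and $f'\in A'$ primitive. Then
$ef'=bf$ for $b=(rs-\delta)/a$, and $b\in\OO$ because $f$ is primitive. If
$e'f=0$, put $f'=0$ and $a=b=0$. In either case $e'f=af'$, $ef'=bf$ and
$\delta=rs-ab$, so that
\[
\partial(sf-af')=(\delta f,0),\qquad \partial(rf'-bf)=(0,\delta f').
\]
Let $d$ be an element of least valuation among $s,a,b$. It divides $r$, $s$,
$a$ and $b$, which gives~(i). Take $(\alpha,\beta)=(s/d,-a/d)$ if $d$ is $s$
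or $a$, and $(\alpha,\beta)=(-b/d,r/d)$ otherwise. Then (iii) holds.
Finally, either $\alpha=\pm1$, or $d=a\neq0$ and $\beta=-1$. This
gives~(ii).
\end{proof}

\section{Level raising}

From now on $v_0\notin\Sigma_\mu$ is an inert place, and $q,r,s,e,e'$ refer
to $v_0$. The levels $K'$ and $B$ are obtained from $K$ on replacing
$K_{v_0}$ by $K'_{v_0}$ and $B_{v_0}$. The letter $H$ stands for any of
$K,K',B$.

\subsection{Automorphic forms and integral models}\label{integral}
We recall the standard definitions, in the conventions of
\cite[5.1--5.2]{BG}. Let $V$ and $W$ be models over $L$ of $J$ and of the
algebraic representation of $\mathrm{Res}_{F/\Q}G$ that extends $\rho$. Let
$S_{H,L}$ be the space of functions $f\colon\GG\to V^*\otimes W^*$ such that
\[
f(\gamma xk)=\bigl(J^*(k)^{-1}\otimes\rho^*(\gamma)\bigr)f(x)
\qquad(\gamma\in G(F),\ k\in H).
\]
It is finite-dimensional, and $S_{H,\C}=S_{H,L}\otimes_L\C$.

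Being algebraic, $\rho^*$ defines a continuous action $\rho_\mu^*$ of $\GG$
on $W^*\otimes L_\mu$, through the components above $p$. Let $\Lambda$ be
any $\OO$-lattice in $V^*\otimes W^*\otimes L_\mu$ that is stable under the
action $J^*\otimes\rho^*_\mu$ of the compact group
$\prod_{v\in\Sigma_\mu}K_v$. (The lattice of \cite{BG} is the completion of
a fixed global lattice, which is stable for almost all $\mu$.) We let $H$
act on $\Lambda$ through its components in $\Sigma_\mu$, and put
\[
S_H=\{f\colon G(F)\backslash\GG\to\Lambda\ ;\
f(xk)=k^{-1}f(x)\text{ for all }k\in H\}.
\]
These functions are continuous. By~\ref{group}\,(1), $S_H$ is a free
$\OO$-module of finite rank, and $S_K$ and $S_{K'}$ are saturated submodules
of $S_B$. Replacing $f(x)$ by $\rho_\mu^*(x)^{-1}f(x)$ identifies
$S_{H,L}\otimes_LL_\mu$ with $S_H\otimes_\OO L_\mu$, and respects the traces
and the Hecke operators at places outside $\Sigma_\mu$.

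\subsection{Old and new forms at $v_0$}\label{oldnew}
The degeneracy maps from level $K$ to level $B$ are the inclusion $U_1$, and
the map $U_2=e'-1$ given by summation over the neighbours of $o'$ other than
$o$. The space of complex old forms is therefore $S_{K,\C}+e'S_{K,\C}$. If
$S_{K,L}(\psi)$ denotes the generalized eigenspace of a character $\psi$,
then $O_B(\psi)$ is the intersection of $S_B$ with the $L_\mu$-span of
$S_{K,L}(\psi)+e'S_{K,L}(\psi)$.

A complex form is new if it is orthogonal to the old forms for the Petersson
product. Since $e/r$ and $e'/s$ are the orthogonal projections of $S_{B,\C}$
onto $S_{K,\C}$ and $S_{K',\C}$, this means that it is killed by $e$ and by
$ee'$. These equations are defined over $L$, so the module of integral new
forms is
\[
N_B=\{g\in S_B\ ;\ eg=ee'g=0\}.
\]
In particular $N_B$ contains the kernel of
\[
\partial=(e,e')\colon S_B\longrightarrow S_K\oplus S_{K'} .
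\]

\subsection{An auxiliary place}
Let $v\notin\Sigma_\mu\cup\{v_0\}$ be another inert place. The operator
$\Delta_v$ acts on each $S_H$ and commutes with $e$ and $e'$.

\begin{lemma}\label{approx}
Let $\varphi$ be a continuous function from $G(F)\backslash\GG$ to a
finitely generated $\OO$-module with its $\mu$-adic topology. If $\varphi$
is right invariant under $K_{v_0}$, $K'_{v_0}$ and $K_v$, then
$\Delta_v\varphi=0$.
\end{lemma}

\begin{proof}
By~\ref{tree}, $\varphi$ is right invariant under $G_{v_0}$, which is a
normal subgroup of $\GG$. Hence $\varphi(yx)=\varphi(x)$ for all $x\in\GG$
and $y\in G^1(F)G^1(F_{v_0})$. By strong approximation and continuity the
same holds for all $y\in G^1(\A_{F,f})$. This subgroup is normal too, so
$\varphi$ is right invariant under it. Thus $\varphi$ is right invariant
under $G^1(F_v)K_v=G_v$, and is killed by $\Delta_v$.
\end{proof}

\begin{proposition}\label{ihara}\
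\begin{itemize}
\item[(i)] If $f\in S_K$ and $f'\in S_{K'}$ satisfy $f+f'\in\mu^jS_B$, then
$\Delta_vf$ and $\Delta_vf'$ lie in $\mu^jS_B$.
\item[(ii)] The cokernel $C$ of $\partial$ is killed by $m\Delta_v$.
\end{itemize}
\end{proposition}

\begin{proof}
For (i), apply Lemma~\ref{approx} to the common reduction of $f$ and $-f'$
modulo $\mu^j$.

For (ii), given $x\in\GG$ and $w\in\Lambda$, define $P_H(x,w)\in S_H$ by
\begin{equation}\label{poincare}
P_H(x,w)(z)=\sum_{k\in H,\ z\in G(F)xk}k^{-1}w .
\end{equation}
The sum is empty or runs over a coset of the finite group
$\Gamma=H\cap x^{-1}G(F)x$. If $f\in S_H$ is supported on $G(F)xH$, then
$P_H(x,f(x))=|\Gamma|\,f$. So the span of the $P_H(x,w)$ contains $mS_H$.
Moreover,
\begin{gather}
P_H(\gamma xk,w)=P_H(x,kw)\qquad(\gamma\in G(F),\ k\in H),\label{P1}\\
\partial P_B(x,w)=\bigl(P_K(x,w),P_{K'}(x,w)\bigr),\label{P2}\\
T_v\bigl(P_H(x,w)\bigr)=\sum_{y\in D_v/K_v}P_H(xy,w).\label{P3}
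\end{gather}
Formula~\eqref{P1} is a change of variable. Formula~\eqref{P2} follows from
$K=\coprod Bk^{-1}$, where $k$ runs over $K_{v_0}/B_{v_0}$, and from the
same decomposition for $K'$. The two sides of~\eqref{P3} are given by the
sum~\eqref{poincare} with $H$ replaced by $\coprod_yHy^{-1}$ and by
$\coprod_yyH$ respectively, where $G_v$ acts trivially on $\Lambda$. Both
sets are $D_vH$, because $D_v=D_v^{-1}$.

Define $\varphi\colon\GG\to\Hom_\OO(\Lambda,C)$ by
\[
\varphi(x)(w)=\bigl[(P_K(x,w),0)\bigr]=-\bigl[(0,P_{K'}(x,w))\bigr],
\]
the two classes in $C$ being equal by~\eqref{P2}. The span of the
$\varphi(x)(w)$ contains $mC$. By~\eqref{P1}, the first expression shows
that $\varphi$ is continuous, left invariant under $G(F)$, and right
invariant under $K_{v_0}$ and $K_v$. The second shows that it is right
invariant under $K'_{v_0}$. Lemma~\ref{approx} gives $\Delta_v\varphi=0$.
By~\eqref{P3}, this says that $\Delta_v$, acting on $C$, kills every
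$\varphi(x)(w)$. Hence it kills $mC$.
\end{proof}

\subsection{The theorem}

\begin{theorem}\label{general}
Let $\mu$ be any finite place of $L$, and let $v_0$ and $v$ be inert places
outside $\Sigma_\mu$, possibly equal. Let $f\in S_K$ be primitive and satisfy
\[
T_{v_0}f=\lambda f,\qquad \Delta_vf=\kappa f,\qquad
\text{with }\lambda\neq q(q^3+1)\text{ and }\kappa\neq0 .
\]
Define $n$ and $c$ by~\eqref{exponent}, and put
$\varepsilon=\val(m\kappa^2)$. If $c>\varepsilon$, there exist a primitive
$u\in S_B$ in the $L_\mu$-span of $f$ and $e'f$, and a form $g\in S_B$, such
that
\[
eg=e'g=0\qquad\text{and}\qquad u-g\in\mu^{c-\varepsilon}S_B .
\]
\end{theorem}

\begin{proof}
As $f$ is primitive, $\lambda$ and $\kappa$ lie in $\OO$. If $v$ were equal
to $v_0$ we would have $\varepsilon\geq2n\geq c$. So $v\neq v_0$, and
Proposition~\ref{ihara} is available.

By~\eqref{relations}, Lemma~\ref{algebra} applies to $M=S_B$, $A=S_K$,
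$A'=S_{K'}$ and $\delta=q(q^3+1)-\lambda$. Let $f',\alpha,\beta,d$ be as in
that lemma, and put $u_0=\alpha f+\beta f'$. Part~(i) of the lemma gives
$\val(\delta/d)\geq c$. Since $f'$ is a multiple of $e'f$, we have
$\Delta_vf'=\kappa f'$.

If $u_0\in\mu^jS_B$, then $\kappa\alpha f$ and $\kappa\beta f'$ lie in
$\mu^jS_B$ by Proposition~\ref{ihara}\,(i). One of $\alpha f,\beta f'$ is
primitive, so $j\leq\val\kappa$. We can therefore write $u_0=\varpi^ju$ with
$u$ primitive and $j\leq\val\kappa$.

By Proposition~\ref{ihara}\,(ii), both $m\kappa(f,0)$ and $m\kappa(0,f')$
lie in the image of $\partial$. By part~(iii) of the lemma there is thus an
$h\in S_B$ with
\[
\partial u=t\,\partial h,\qquad\text{where }
t=\frac{\delta}{d\,m\kappa\,\varpi^j}.
\]
We have $\val t\geq c-\varepsilon>0$, and $g=u-th$ has the required
properties.
\end{proof}

\subsubsection{Proof of Theorem~\ref{main}}
Only finitely many characters $\psi$ occur in $S_{K,\C}$. The theorem
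concerns only those for which $\psi(\Delta_v)\neq0$ at some inert place
$v\notin\Sigma$. For each of them choose one such place $v_\psi$. Let $S$ be
the set of finite places of $L$ at which one of the non-zero numbers
\[
m,\qquad q_{v_\psi},\qquad \psi(\Delta_{v_\psi})
\]
is not a unit. This set is finite and does not depend on $v_0$.

Now let $\psi,\mu,v_0$ be as in Theorem~\ref{main}. As $\Hecke^\Sigma$ is
commutative, $S_{K,L}(\psi)$ contains a non-zero eigenvector. Scale it to a
primitive element $f$ of $S_K$. If $c=0$, take $u=f$ and $g=0$. If $c>0$,
apply Theorem~\ref{general} with $v=v_\psi$; since $\mu\notin S$, we have
$v_\psi\notin\Sigma_\mu$ and $\varepsilon=0$. By~\ref{oldnew}, the resulting
forms satisfy $u\in O_B(\psi)$ and $g\in N_B$. \qed

\subsubsection{Remarks}\label{remarks}
The first four items correspond to those of \cite[5.4.2]{BG}.
\begin{itemize}
\item[(1)] If $\lambda=-(q^3+1)$, then $n=\val(q+1)+\val(q^3+1)$, so
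$c=\val(q^3+1)$. This is the exponent of \cite[théorème~5.4.1]{BG} in that
case.

\item[(2)] If $\mu\nmid q+1$, and in particular if $\mu\nmid q^3+1$, then
$c=n$.

\item[(3)] Suppose that a commutative ring $\Hecke\supset\Hecke^\Sigma$ acts
on $S_{K,L}$ and $S_{B,L}$, that $U_1$ and $U_2$ are $\Hecke$-linear, and
that $\psi\colon\Hecke\to L$ is a character with $S_{K,L}(\psi)\neq0$. In
the proof above we may take $f$ to be an eigenvector of all of $\Hecke$.
Then $u$, being a combination of $U_1f$ and $U_2f$, is an eigenvector with
the same character. So Theorem~\ref{main} holds for $\psi$, with the same
set $S$.

\item[(4)] Let $\mu\in S$. For each $\psi$, fix an inert place
$v\notin\Sigma_\mu$ with $\psi(\Delta_v)\neq0$; if there is none, then no
$v_0$ satisfies the hypotheses. Theorem~\ref{general} gives a congruence
modulo $\mu^{c-\varepsilon}$ whenever $c>\varepsilon$, and
$\varepsilon=\val(m\,\psi(\Delta_v)^2)$ does not depend on $v_0$.

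\item[(5)] Here, as in \cite{BG}, the finite exceptional set depends on
auxiliary choices, and the two constructions of it differ. Ours uses an
inert auxiliary place because strong approximation holds for $\SU(3)$ but
not for $\U(3)$. At an inert place the equality $G_v=G^1(F_v)K_v$ makes up
the difference.
\end{itemize}

\end{document}
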